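\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathbb W}
\newcommand{\g}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\V}{\mathscr V}
\newcommand{\Sb}{\mathscr S}
\newcommand{\Po}{\mathscr P}
\newcommand{\Co}{\mathscr C}
\newcommand{\Ls}{\mathscr L^{1,2}}
\newcommand{\nh}{\nabla_H}
\newcommand{\dv}{\operatorname{div}_H}
\newcommand{\Ga}[1]{\Gamma^{#1,\alpha}}

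\title[Boundary Schauder estimates in Carnot groups]{Boundary Schauder estimates in Carnot groups: intrinsic domains and characteristic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $\Ga k$ boundary Schauder estimates in Carnot groups, for all $k\ge1$, when the boundary is of class $\Ga k$ only in the intrinsic sense. For $k=1$ we give a necessary and sufficient condition for the estimate on an arbitrary open set. For $C^2$ domains in groups of step two we determine the exact range of $\alpha$ at every characteristic point; in convex domains all $\alpha<1$ are allowed. As an application, $\Ga1$ free boundaries in the subelliptic obstacle problem are $C^\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Boundary Schauder theory for horizontal Laplaceans begins with Jerison's work on the Heisenberg group $\mathbb H^n$. In \cite{Je1} he proved estimates in the Folland-Stein classes $\Ga k$ near a smooth non-characteristic boundary. In \cite{Je2} he showed that they can fail at a characteristic point. He also obtained positive results at certain isolated characteristic points, where regularity is governed by homogeneous harmonic functions in a paraboloid.

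In a general Carnot group, Banerjee, Garofalo and Munive \cite{BGM1} proved the $\Ga1$ estimate for divergence form equations near a non-characteristic boundary of Euclidean class $C^{1,\alpha}$. In \cite{BGM2} they proved $\Ga k$ estimates, $k\ge2$, near a non-characteristic $C^{k,\alpha}$ boundary. Manna and Verma \cite{MV} treated Dini data and $C^{1,\mathrm{Dini}}$ boundaries. For smooth non-characteristic boundaries see also \cite{KN,De,BCC,CGS,St}. At characteristic points much less is known. An outer ball condition gives bounds for the horizontal gradient \cite{LU,CGN}, and Abedin and Tralli \cite{AT} obtained a pointwise second order expansion in the half-space $\{t>0\}$ of $\mathbb H^n$.

The theorem of \cite{BGM1} thus has two restrictions. First, it measures the boundary in the Euclidean scale and the solution in the intrinsic one. This blocks the bootstrap for the obstacle problem which motivated that paper. Second, it excludes characteristic points, although every $C^1$ domain of $\mathbb H^n$ bounded by a topological sphere has one. In this paper we remove the first restriction, and we replace the second by a necessary and sufficient condition.

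We refer to Section \ref{S:prel} for notation. Given an open set $\Om$ in a Carnot group $\G$ and $q\in\pa\Om$, we set
\[
\V_s(q)=\Om\cap B(q,s),\qquad \Sb_s(q)=\pa\Om\cap B(q,s),
\]
and we omit $q$ when it is the base point $p_0\in\pa\Om$. Throughout, $0<\alpha<1$, and $\A=[a_{ij}]$ is a symmetric matrix-valued function with $\lambda\mathbb I\le\A\le\lambda^{-1}\mathbb I$. We consider the problems
\begin{align}
Lu&=\dv(\A\nh u)=\dv f+g\ \text{ in }\V_s,& u&=\phi\ \text{ on }\Sb_s,\label{div}\\
Lu&=\textstyle\sum_{i,j}a_{ij}X_iX_ju=g\ \text{ in }\V_s,& u&=\phi\ \text{ on }\Sb_s.\label{nondiv}
\end{align}
In \eqref{div} we always assume $\A,f\in\Ga0$, $g\in L^\infty$ and $\phi\in\Ga1$ in $\V_s$.

\begin{definition}\label{D:reg}
Let $k\ge1$. We say that $\Sb_s$ is \emph{$\Ga k$-regular} if there is a \emph{defining function} $\rho\in\Ga k(\V_s)$ such that $\rho>0$ in $\V_s$, while $\rho=0$ and $|\nh\rho|\ge1$ on $\Sb_s$.
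\end{definition}

A non-characteristic $C^{k,\alpha}$ boundary is locally $\Ga k$-regular. More generally, so is the boundary of $\{\rho>0\}$ if $\rho\in\Ga k$ and $\nh\rho\ne0$; for such hypersurfaces see \cite{FSSC,MM}. They need not be Euclidean Lipschitz. For instance, if $N$ is the gauge of $\mathbb H^n$, the set $\{x_1>N^{1+\alpha}\}$ is $\Ga1$-regular near the origin, and it lies in the cusp $\{x_1>c|t|^{(1+\alpha)/2}\}$.

\begin{theorem}\label{T:main}
Let $\Sb_1$ be $\Ga k$-regular, with defining function $\rho$.
\begin{itemize}
\item[(i)] If $k=1$ and $u$ is a weak solution of \eqref{div} in $\V_1$, then $u=\phi$ pointwise on $\Sb_{1/2}$ and, with the norms on the right taken over $\V_1$,
\begin{equation}\label{est}
\|u\|_{\Ga1(\V_{1/2})}\le C\big(\|u\|_\infty+\|f\|_{\Ga0}+\|g\|_\infty+\|\phi\|_{\Ga1}\big).
\end{equation}
\item[(ii)] If $k\ge2$, $\A,g\in\Ga{k-2}(\V_1)$, $\phi\in\Ga k(\V_1)$, and $u\in\Gamma^2(\V_1)\cap C(\overline{\V_1})$ solves \eqref{nondiv}, then
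\[
\|u\|_{\Ga k(\V_{1/2})}\le C\big(\|u\|_\infty+\|g\|_{\Ga{k-2}}+\|\phi\|_{\Ga k}\big).
\]
\item[(iii)] If, in either case, $f,g,\phi$ vanish and $u>0$ in $\V_1$, then $\nh u\neq0$ on $\Sb_1$.
\end{itemize}
The constant depends only on $\G,k,\alpha,\lambda$, the norm of $\A$, and $\|\rho\|_{\Ga k(\V_1)}$.
\end{theorem}

After a dilation, (i) and (ii) contain the main theorems of \cite{BGM1} and \cite{BGM2}. By (iii), a multiple of a positive solution is itself a local defining function. So Definition \ref{D:reg} describes exactly the boundaries at which such a solution is $\Ga k$ and satisfies the Hopf lemma.

The estimate \eqref{est} can also hold where the Hopf lemma fails. We say that $(S_\alpha)$ \emph{holds at} $p_0$ if, for all small $s>0$, there is $C$ such that every weak solution of \eqref{div} equals $\phi$ on $\Sb_{s/2}$ and satisfies \eqref{est} with $\V_{s/2},\V_s$ in place of $\V_{1/2},\V_1$. The next result makes no assumption on $\Om$.

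\begin{theorem}\label{T:bar}
Let $\Om\subset\G$ be any open set. Then $(S_\alpha)$ holds at $p_0\in\pa\Om$ if and only if there are $s,K>0$ such that for each $q\in\Sb_s$ there is a function $w_q\ge0$ with
\begin{equation}\label{bar}
\|w_q\|_{\Ga1(\V_{2s})}\le K,\qquad w_q=0\ \text{ on }\Sb_{2s},\qquad Lw_q\le-d(\cdot,q)^{\alpha-1}\ \text{ in }\V_{2s}.
\end{equation}
\end{theorem}

At characteristic points we can make the criterion explicit. Suppose that near $p_0$ we have $\Om=\{\rho>0\}$, where $\rho\in\Gamma^2$ in a full neighborhood of $p_0$ and $\nh\rho(p_0)=0$. The second order Taylor polynomial $P$ of $p\mapsto\rho(p_0p)$ is then homogeneous of degree two. We assume that
\begin{equation}\label{neg}
P\ \text{takes a negative value.}
\end{equation}
This holds whenever some $[X_i,X_j]\rho(p_0)\ne0$. In particular, \emph{it holds at every characteristic point of a $C^2$ domain in a group of step two}. Let $\Co=\{P>0\}$ and $L_0=\sum a_{ij}(p_0)X_iX_j$. Call $U\in C(\G)$ \emph{admissible} if $U\ge0$, $U\not\equiv0$, $U=0$ outside $\Co$, and $L_0U\ge0$ weakly in $\Co$. With $\inf\varnothing=\infty$, we define
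\[
\tau(p_0)=\inf\{\gamma>0\mid\text{some admissible $U$ is homogeneous of degree }\gamma\}.
\]
If $\Co$ carries a positive homogeneous solution of $L_0H=0$ vanishing on $\pa\Co$, as Jerison's paraboloids do, then $\tau(p_0)$ is its degree; see Lemma \ref{L:tau}.

\begin{theorem}\label{T:char}
Assume \eqref{neg}. Then $(S_\alpha)$ holds at $p_0$ if and only if $1+\alpha<\tau(p_0)$.
\end{theorem}

The characteristic point need not be isolated. Whether all $\alpha$ are allowed is decided by the sign of Fichera's function.

\begin{corollary}\label{C:fich}
\emph{(i)} Assume \eqref{neg}. Then $\tau(p_0)\ge2$ if and only if
\begin{equation}\label{fich}
\textstyle\sum_{i,j}a_{ij}(p_0)X_iX_j\rho(p_0)\le0 .
\end{equation}
Thus, for Lipschitz $\A$, \eqref{fich} is necessary and sufficient for $(S_\alpha)$ to hold at $p_0$ for all $\alpha<1$.

\emph{(ii)} Let $\G$ have step two, and let $\Om$ be a bounded $C^2$ domain which is convex in logarithmic coordinates. For every $\alpha\in(0,1)$ and $\A\in\Ga0(\Om)$, the solution of $Lu=\dv f+g$ in $\Om$, $u=\phi$ on $\pa\Om$, satisfies
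\[
\|u\|_{\Ga1(\Om)}\le C\big(\|f\|_{\Ga0(\Om)}+\|g\|_{L^\infty(\Om)}+\|\phi\|_{\Ga1(\Om)}\big).
\]
\end{corollary}

When \eqref{neg} fails we have only the criterion of Theorem \ref{T:bar}. Example \ref{E} shows that, in higher step, the exponent of the tangent cone no longer decides the question. We do not treat $k\ge2$ at characteristic points, nor the Dini moduli of \cite{MV}.

Finally, we carry out the program for the obstacle problem proposed in \cite{BGM1}. The first step is a higher order boundary Harnack principle, whose Euclidean version is due to De Silva and Savin \cite{DS}.

\begin{theorem}\label{T:BH}
Let $\Sb_1$ be $\Ga k$-regular, $k\ge1$. Let $u,v\in C(\overline{\V_1})$ be $\Delta_H$-harmonic in $\V_1$ and vanish on $\Sb_1$, with $v>0$ in $\V_1$. Then $u/v$ and $v\nh(u/v)$ belong to $\Ga k(\V_s)$ for some $s>0$.
\end{theorem}

\begin{theorem}\label{T:FB}
Let $u\ge0$ be a continuous weak solution of $\Delta_Hu=\chi_{\{u>0\}}$ in $B(p_0,1)$, in any Carnot group, and let $\Om=\{u>0\}$. If $\pa\Om$ is $\Ga1$-regular near $p_0\in\pa\Om$, then it is a $C^\infty$ hypersurface near $p_0$.
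\end{theorem}

In step two, Danielli, Garofalo and Petrosyan \cite[Theorem II]{DGP} proved that the free boundary is non-characteristic and $C^{1,\alpha}$ near points satisfying a thickness condition. By Theorem \ref{T:FB} it is $C^\infty$ there.

Our proof of Theorem \ref{T:main} uses Caffarelli's compactness method \cite{Ca}, as in \cite{BGM1}. As in \cite{DS,BGM2}, we approximate by polynomial multiples of a function vanishing on the boundary. Here that function is the intrinsic defining function, and no Euclidean graph is needed. Because Definition \ref{D:reg} is one-sided, solutions and barriers can serve as defining functions, and this drives Theorems \ref{T:bar} and \ref{T:FB}. The functions $w_q$ are reminiscent of Ancona's strong barriers \cite{An}. We also use a telescoping argument like that of \cite{W}, a blow-up like that of \cite{Se}, and the right-invariant derivatives of \cite{DGP}.

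Section \ref{S:prel} contains the preliminaries and Section \ref{S:basic} the basic estimates. Theorems \ref{T:main} and \ref{T:BH} are proved in Section \ref{S:main}, Theorems \ref{T:bar} and \ref{T:char} and Corollary \ref{C:fich} in Section \ref{S:char}, and Theorem \ref{T:FB} in Section \ref{S:FB}.

\section{Preliminaries}\label{S:prel}

\subsection{Carnot groups}
For the facts in this subsection see \cite[Chapter 1]{FS}. The group $\G$ is simply connected, with identity $e$ and Lie algebra $\g=\g_1\oplus\dots\oplus\g_r$, where $[\g_1,\g_j]=\g_{j+1}$ and $\g_{r+1}=0$. An orthonormal basis identifies $\g_1$ with $\R^m$ and gives left-invariant fields $X_1,\dots,X_m$. We write $X_\xi=\sum\xi_iX_i$, $\nh=(X_1,\dots,X_m)$, $\dv f=\sum X_if_i$ and $\Delta_H=\dv\nh$. The dilations are $\delta_s$, and $Q$ is the homogeneous dimension.

We let $d$ be the Carnot-Carath\'eodory distance, $B(p,s)$ its balls, $B_s=B(e,s)$, $|p|=d(e,p)$ and $d_\Om=d(\cdot,\pa\Om)$. On bounded sets $cd_E\le d\le Cd_E^{1/r}$, where $d_E$ is the Euclidean distance. The horizontal coordinates $x(p)\in\R^m$ satisfy $X_ix_j=\delta_{ij}$ and $|x(p)|\le|p|$. The gauge $N$ is homogeneous of degree one, smooth and positive off $e$, and $N^{2r!}$ is a polynomial. The automorphism $\iota$ which acts on $\g_j$ as $(-1)^j$ is an isometry. Right-invariant fields commute with the $X_i$, and every left-invariant field is a combination of right-invariant ones with polynomial coefficients.

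The space of polynomials of homogeneous degree at most $j$ is $\Po_j$, with $\Po_{-1}=\{0\}$ and $\|P\|=\sup_{B_1}|P|$.

\subsection{The Folland-Stein classes and weak solutions}
Let $X^I=X_{i_1}\cdots X_{i_j}$, $|I|=j$. For $D$ open, $\Gamma^k(D)$ consists of the functions $h$ with $X^Ih$ continuous in $D$ for $|I|\le k$. Such an $h$ has a Taylor polynomial in $\Po_k$ at each point of $D$, with the same derivatives $X^I$, $|I|\le k$, at that point. We set
\[
[h]_{\alpha,D}=\sup_{p\ne p'\in D}\frac{|h(p)-h(p')|}{d(p,p')^\alpha},\qquad
\|h\|_{\Ga k(D)}=\sum_{|I|\le k}\Big(\sup_D|X^Ih|+[X^Ih]_{\alpha,D}\Big).
\]
If this norm is finite, the $X^Ih$ extend continuously to $\overline D$.

We write $\Ls(D)$ for the space of $h$ with $h,\nh h\in L^2(D)$, and $\Ls_0(D)$ for the closure of $C_0^\infty(D)$ in it. A \emph{weak solution} of \eqref{div} is a bounded distributional solution $u\in\Ls_{loc}(\V_s)$ such that $\zeta(u-\phi)\in\Ls_0(\V_s)$ for all $\zeta\in C_0^\infty(B(p_0,s))$. This includes the solutions in \cite{BGM1}, which take their boundary values continuously: apply Caccioppoli's inequality to $(\pm(u-\phi)-\ve)_+$.

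Replacing $u$ by $u-\phi$, we assume from now on that $\phi=0$, and we extend $u$ by zero outside $\Om$. We call $u$ \emph{normalized} if the sum of the norms on the right side of the estimate in question is at most one. In \eqref{div} we may assume $\A\in\Ga0(\G)$, by extending its entries and projecting onto the convex set $\{\lambda\mathbb I\le\A\le\lambda^{-1}\mathbb I\}$.

\subsection{Regular boundaries}
Let $\Sb_1$ be $\Ga1$-regular, with $\|\rho\|_{\Ga1(\V_1)}\le K$. Fix $q\in\Sb_{7/8}$, and translate so that $q=e$. We put
\[
\nu=\nh\rho(e),\quad\omega=\nu/|\nu|,\quad\ell(p)=\langle\nu,x(p)\rangle,\quad\Om_s=\delta_{1/s}\Om,\quad D_s=\Om_s\cap B_1.
\]

\begin{lemma}\label{L:geo}
There are $s_0,C$, depending only on $\G,\alpha,K,j$, such that for $s\le s_0$:
\begin{itemize}
\item[(a)] $C^{-1}d_\Om\le\rho\le Cd_\Om$ in $\Om\cap B_s$.
\item[(b)] If $\|h\|_{\Ga j(B(p,d_\Om(p)/2))}\le1$ for all $p\in\Om\cap B_{Cs}$, then $\|h\|_{\Ga j(\Om\cap B_s)}\le C$.
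\item[(c)] Every $h\in\Ga j(\V_1)$ has a Taylor polynomial $P\in\Po_j$ at $e$, and
\[
\|(h-P)\circ\delta_s\|_{\Ga j(D_s)}\le Cs^{j+\alpha}\|h\|_{\Ga j(\V_1)}.
\]
\item[(d)] $\{\ell>Cs^\alpha\}\cap B_1\subset D_s\subset\{\ell>-Cs^\alpha\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extended by zero, $\rho$ is Lipschitz along horizontal curves, so $\rho\le Cd_\Om$. Near $e$ we have $X_\omega\rho\ge1/2$ in $\Om$. Let $p_t=p\exp(t\omega)$. For $p\in\overline\Om$ near $e$ and small $t>0$ it follows that
\begin{equation}\label{flow}
p_t\in\Om,\qquad\rho(p_t)\ge\rho(p)+t/2,\qquad d_\Om(p_t)\ge ct.
\end{equation}
Flowing backwards from $p\in\Om$, we reach $\pa\Om$ in time at most $2\rho(p)$. This proves (a).

If $T\ge C_1d(p,p')$ with $C_1$ large, the continuity of conjugation gives
\begin{equation}\label{conj}
d(p_T,p'_T)=T\,\big|\exp(-\omega)\,\delta_{1/T}(p^{-1}p')\exp(\omega)\big|\le cT/4.
\end{equation}
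Take $p,p'\in\overline\Om$ near $e$ and $T=C_1d(p,p')$. The two flow lines and a geodesic from $p_T$ to $p_T'$ form a horizontal curve of length at most $Cd(p,p')$, which joins $p$ to $p'$ and lies in $\Om$ apart from its endpoints.

Divide each flow line at the times $T(1+c/4)^{-i}$, $i\ge0$. By \eqref{flow}, consecutive points lie in one of the balls in (b). By \eqref{conj}, so do $p_T$ and $p'_T$. Summing a geometric series proves (b), as in \cite{GM}.

For (c), let $P$ be the limit of the Taylor polynomials of $h$ at interior points tending to $e$. Then $X^I(h-P)(e)=0$ for $|I|\le j$, and $X^IP$ is constant for $|I|=j$. Integrating along the above curves gives (c), by descending induction on $|I|$.

In particular, $|\rho-\ell|\le C|p|^{1+\alpha}$ in $\overline\Om$ near $e$, which gives the second inclusion in (d). Let $p\in B_s$ with $\ell(p)>Cs^{1+\alpha}$, $C$ large, and let $T=C_1s$. Since $\ell$ increases along $p_t$, this curve does not meet $\pa\Om$ for $0\le t\le T$. By \eqref{flow} and \eqref{conj} with $p'=e$, we have $p_T\in\Om$. Hence $p\in\Om$.
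\end{proof}

\section{Some basic regularity estimates}\label{S:basic}

We first recall the De Giorgi-Moser theory, for which see \cite{CDG,D}.

\begin{proposition}\label{P:DG}
Let $L=\dv(\A\nh)$. The weak and strong maximum principles hold for $L$, and:
\begin{itemize}
\item[(a)] If $D\subset B(q,s)$ is open and $f,g$ are bounded, there is a unique $z\in\Ls_0(D)$ with $Lz=\dv f+g$. It satisfies $|z|\le C(s\|f\|_\infty+s^2\|g\|_\infty)$.
\item[(b)] If $z\ge0$ and $Lz\ge0$ in $B_2$, then $\sup_{B_1}z\le C\int_{B_2}z$. If also $|\{z=0\}\cap B_1|\ge c_0>0$, then $\sup_{B_1}z\le\vartheta\sup_{B_2}z$, with $\vartheta=\vartheta(\G,\lambda,c_0)<1$.
\item[(c)] Assume the exterior density condition $|B(q,t)\setminus\Om|\ge c_0t^Q$ for $q\in\Sb_1$, $t\le1$. Then weak solutions of \eqref{div} in $\V_1$ with $\phi=0$ satisfy
\[
\|u\|_{\Gamma^{0,\beta}(B(p_0,1/2))}\le C(\|u\|_\infty+\|f\|_\infty+\|g\|_\infty),
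\]
where $\beta>0$ and $C$ depend only on $\G,\lambda,c_0$.
\end{itemize}
\end{proposition}

Part (c) follows from (a), (b) and the interior H\"older estimate by the usual iteration. By Lemma \ref{L:geo}(d), it applies near a $\Ga1$-regular boundary.

We will use two standard facts on truncations. If $Lz\ge-G$ in $D$, with $G\ge0$ bounded, and $z_+\in\Ls_0(D)$, then the zero extension of $z_+$ satisfies $Lz_+\ge-G\chi_D$ in $\G$. To see this, test with $\zeta\min\{z_+/\ve,1\}$. Similarly, a continuous $z\ge0$ which is a subsolution in $\{z>0\}$ is a subsolution everywhere.

The interior Schauder estimates are due to \cite{XZ} in divergence form and to \cite{Xu,CH} in non-divergence form; see also \cite[Section 3]{BGM1} and \cite[Section 3]{BGM2}.

\begin{proposition}\label{P:int}
If $\A,f\in\Ga0(B_1)$ and $\dv(\A\nh z)=\dv f+g$ in $B_1$, then
$\|z\|_{\Ga1(B_{1/2})}\le C(\|z\|_\infty+\|f\|_{\Ga0}+\|g\|_\infty)$.
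If $k\ge2$, $\A,g\in\Ga{k-2}(B_1)$, and $z\in\Gamma^2(B_1)$ solves $\sum a_{ij}X_iX_jz=g$, then
$\|z\|_{\Ga k(B_{1/2})}\le C(\|z\|_\infty+\|g\|_{\Ga{k-2}})$.
\end{proposition}

The next lemma is the incremental quotient argument of \cite[Section 5.3]{CC}. For $\eta\in\g$ put $\nabla_tv(p)=v(\exp(t\eta)p)-v(p)$. Let $\|\cdot\|_R$ be the norm of $L^2(B_R)$, or that of $L^\infty(B_R)$.

\begin{lemma}\label{L:dq}
Let $v$ be bounded in $B_1$ and $\ve>0$. Suppose that for all $R'<R<1$ we have $\|\nabla_t^2v\|_{R'}\le C_{R,R'}|t|^\ve\|\nabla_tv\|_R$ for small $t$. Then, for each $R<1$, $\|\nabla_tv\|_R\le C_R|t|$ for small $t$.
\end{lemma}

\begin{proof}
We may assume $1/\ve\notin\mathbb N$. From $\nabla_{2t}=2\nabla_t+\nabla_t^2$ we get
\[
\nabla_t=2^{-j}\nabla_{2^jt}-\sum_{0\le i<j}2^{-i-1}\nabla^2_{2^it}.
\]
Choose $j$ so that $2^j|t|$ is comparable to a small constant. If $\|\nabla_tv\|_R\le C|t|^\theta$ and $\theta+\ve\neq1$, we obtain $\|\nabla_tv\|_{R'}\le C|t|^{\min\{\theta+\ve,1\}}$. Starting from $\theta=0$, finitely many steps suffice.
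\end{proof}

We now treat the model problem. Let $L_0=\sum a^0_{ij}X_iX_j$ have constant coefficients, let $\ell=\langle\nu,x\rangle$ with $1\le|\nu|\le K$, and let $B_s^+=B_s\cap\{\ell>0\}$.

\begin{lemma}\label{L:half}
Let $n\ge0$. The following hold with $C=C(\G,n,\lambda,K)$.
\begin{itemize}
\item[(a)] The map $T_0:\Po_n\to\Po_{n-1}$, $T_0P=L_0(\ell P)$, has a right inverse of norm at most $C$.
\item[(b)] Let $v\in C(\overline{B_{1/2}^+})$ satisfy $L_0v=0$, $|v|\le1$, and $v=0$ on $\{\ell=0\}$. Then there is $\Pi\in\ker T_0$ with $\|\Pi\|\le C$ and $|v-\ell\Pi|\le C|p|^{n+2}$ in $B^+_{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi=\A^0\nu/\langle\A^0\nu,\nu\rangle^{1/2}$. The matrix $\A^0-\xi\otimes\xi$ is nonnegative and annihilates $\nu$. Hence $L_0=X_\xi^2+\sum_iX_{\xi^i}^2$ with $\xi^i\perp\nu$. Write $p=w\exp(\sigma\xi)$, with $w$ in the normal subgroup $\W=\{\ell=0\}$. Then $\ell$ is a positive multiple of $\sigma$, and $X_\xi=\pa_\sigma$. The field $X_{\xi^i}$ acts on $w$ as the left-invariant field of $\W$ generated by $e^{\sigma\operatorname{ad}\xi}\xi^i$. Thus $L_0=\pa_\sigma^2+E$, where $E$ has polynomial coefficients, differentiates only in $w$, and strictly lowers the homogeneous degree in $w$.

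Let $J$ denote double integration in $\sigma$ from $0$. Then $L_0J=I+EJ$, and $EJ$ is nilpotent on $\Po_{n-1}$. So $\ell^{-1}J(I+EJ)^{-1}$ is the right inverse required in (a).

Part (b) follows from the smoothness of $v$ up to the boundary \cite{KN,De}. We give a direct proof which shows the uniformity. If $\exp\eta\in\W$, then $\nabla_tv$ solves the same boundary problem as $v$ in a smaller half-ball. By Proposition \ref{P:DG}(c), Lemma \ref{L:dq} applies in $L^\infty$ with $\ve=\beta/r$. The quotients $\nabla_tv/t$ are therefore bounded and, by Proposition \ref{P:DG}(c) again, equicontinuous. Hence the derivative of $v$ along any right-invariant field of $\W$ solves the same problem.

By iteration, all $w$-derivatives of $v$ are bounded near $e$. The equation $\pa_\sigma^2v=-Ev$ and interpolation in $\sigma$ then bound all derivatives. The Taylor polynomial of $v$ at $e$ of homogeneous degree $n+1$ vanishes on $\W$ and is annihilated by $L_0$. It is the required $\ell\Pi$.
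\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:BH}}\label{S:main}

Let $\Sb_1$ be $\Ga k$-regular, and let $u$ be a normalized solution with $\phi=0$. We treat three cases together:
\begin{itemize}
\item[(A)] $L$ is as in \eqref{div}, $k=1$, and $n=0$;
\item[(B)] $L$ is as in \eqref{nondiv}, $k\ge2$, and $n=k-1$;
\item[(C)] $L=\Delta_H$, both $u$ and the defining function $\rho$ are harmonic, and $n=k\ge1$.
\end{itemize}
Put $\mu=n+1+\alpha$. Fix $q\in\Sb_{3/4}$, translate it to $e$, and use the notation of Lemma \ref{L:geo}. Let $\rho_s=s^{-1}\rho\circ\delta_s$. Let $L_s$ and $L_0$ have coefficients $\A\circ\delta_s$ and $\A(e)$. For a function $z$ on $D_s$ we measure the right-hand side by
\[
\mathscr R_s(z)=\begin{cases}\inf\{\|F\|_{\Ga0(D_s)}+\|G\|_{L^\infty(D_s)}\mid L_sz=\dv F+G\}&\text{in case (A)},\\ \|L_sz\|_{\Ga{n-1}(D_s)}&\text{in cases (B), (C)}.\end{cases}
\]

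\begin{proposition}\label{P:exp}
There are $s_1,C$, independent of $q$ and $u$, and $P\in\Po_n$ with $\|P\|\le C$, such that $z=u-\rho P$ satisfies
\[
\|z\circ\delta_s\|_{L^\infty(D_s)}+\mathscr R_s(z\circ\delta_s)\le Cs^\mu,\qquad0<s\le s_1.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the approximating polynomials.} Let $T_sP\in\Po_{n-1}$ be the Taylor polynomial at $e$ of $L_s(\rho_sP)$. In case (A) this means $T_s=0$. Lemma \ref{L:geo}(c) gives
\begin{equation}\label{rhos}
\|\rho_s-\ell\|_{\Ga k(D_s)}\le Cs^\alpha .
\end{equation}
In cases (B) and (C) it follows that, for $P\in\Po_n$,
\[
\|L_s(\rho_sP)-L_0(\ell P)\|_{\Ga{n-1}(D_s)}\le Cs^\alpha\|P\|.
\]
In case (B) we use here that $\|\A\circ\delta_s-\A(e)\|_{\Ga{k-2}(D_s)}\le Cs^\alpha$. In case (C) the difference equals $2\langle\nh(\rho_s-\ell),\nh P\rangle+(\rho_s-\ell)\Delta_HP$, because $\rho_s$ and $\ell$ are harmonic. This is where one derivative is gained.

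Hence $\|T_s-T_0\|\le Cs^\alpha$. By Lemma \ref{L:half}(a), for small $s$ the map $T_s$ has a right inverse $J_s$ with $\|J_s\|\le C$. Scaling back from one such $s$, we find $P_0\in\Po_n$, $\|P_0\|\le C$, for which $L(u-\rho P_0)$ has zero Taylor polynomial of degree $n-1$ at $e$. In case (A) we take $P_0=0$.

Let $\mathscr K=\ker T_1$, so that $\Pi\in\ker T_s$ if and only if $\Pi\circ\delta_{1/s}\in\mathscr K$. For small $s$ we have
\begin{equation}\label{rhs}
\mathscr R_s\big((u-\rho P)\circ\delta_s\big)\le C_0(1+\|P\|)s^\mu,\qquad P\in P_0+\mathscr K .
\end{equation}
In cases (B) and (C) this is Lemma \ref{L:geo}(c), applied to $L(u-\rho P)$. In case (A) it follows from $L(u-\rho P)=\dv(F-F(e))+g$, where $F=f-P\A\nh\rho$.

\smallskip
\noindent\textbf{Step 2: compactness.} We claim that there are $\theta,\ve\in(0,1/2)$ and $C_1$ with the following property. If $s\le\ve$, $z$ vanishes on $\pa\Om_s\cap B_1$, $|z|\le1$ and $\mathscr R_s(z)\le\ve$, then there is $\Pi\in\ker T_s$ with
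\begin{equation}\label{impr}
\|\Pi\|\le C_1,\qquad|z-\rho_s\Pi|\le\theta^\mu\ \text{ in }D_s\cap B_\theta .
\end{equation}
With $C$ from Lemma \ref{L:half}, put $C_1=C+1$ and fix $\theta$ such that $C\theta^{n+2}\le\theta^\mu/2$. Suppose that the claim fails for a sequence $\ve_i\to0$, with domains, operators and functions $z_i$ obeying the same bounds. We may assume that $\nu_i$ and $\A_i(e)$ converge, and we let $\ell$ and $L_0$ refer to the limits. By Lemma \ref{L:geo}(d) the rescaled domains converge to $B_1^+$. By Proposition \ref{P:int}, a subsequence of $z_i$ converges locally uniformly in $B_1^+$ to a solution $v$ of $L_0v=0$.

The zero extensions of the $z_i$ converge uniformly in $B_{1/2}$, and the limit is continuous and vanishes on $\{\ell\le0\}$. In cases (A) and (C) this follows from Proposition \ref{P:DG}(c). In case (B) we use a barrier. Take a smooth $\psi\ge0$ which vanishes in $B_{3/4}$ and equals $1$ near $\pa B_1$. Since $|\nh\rho_s|\ge1/2$ and $\rho_s$, $L_s\rho_s$ are bounded, the function $\Psi=M(1-e^{-\kappa\rho_s})+\psi$ satisfies $L_s\Psi\le-2$ when $\kappa$, and then $M$, are large. At an interior maximum of a $\Gamma^2$ function the symmetrized horizontal Hessian is nonpositive. So $|z_i|\le\Psi\le C\rho_s$ in $D_s\cap B_{3/4}$, which suffices by \eqref{rhos}.

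Let $\Pi$ be given by Lemma \ref{L:half}(b) for $v$, and let $T^i,J^i$ be the maps of Step 1 for the $i$-th problem. Since $T^i\Pi\to T_0\Pi=0$, the polynomials $\Pi-J^iT^i\Pi\in\ker T^i$ converge to $\Pi$. For large $i$ they satisfy \eqref{impr}, a contradiction.

\smallskip
\noindent\textbf{Step 3: iteration.} Let $t_j=\theta^js_1$. We construct $P_j\in P_0+\mathscr K$ such that
\begin{equation}\label{ind}
|u-\rho P_j|\le Mt_j^\mu\ \text{ in }\Om\cap B_{t_j},\qquad\|P_j-P_0\|\le C_2Ms_1^\alpha,
\end{equation}
where $C_2=C_1/(1-\theta^\alpha)$. First choose a small $s_1\le\ve$ with $C_0C_2s_1^\alpha\le\ve/2$. Then choose $M$ so large that \eqref{ind} holds for $j=0$ and $C_0(1+\|P_0\|)\le\ve M/2$.

Given $P_j$, \eqref{rhs} and \eqref{ind} show that Step 2 applies, with $s=t_j$, to $(u-\rho P_j)\circ\delta_{t_j}/(Mt_j^\mu)$. It yields a polynomial $\Pi_j$, and we set
\[
P_{j+1}=P_j+Mt_j^{n+\alpha}\,\Pi_j\circ\delta_{1/t_j}.
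\]
For $t\ge t_j$ we have $|P_{j+1}-P_j|\le C_3Mt_j^\alpha t^n$ in $B_t$, where $C_3$ is a fixed multiple of $C_1$. We enlarge $C_2$ by the same factor before choosing $s_1$. Then \eqref{ind} holds for $j+1$.

The $P_j$ converge to some $P\in P_0+\mathscr K$, and $|P-P_j|\le CMt_j^{n+\alpha}$ in $B_{t_j}$. Since $\rho\le Ct_j$ there, \eqref{ind} and \eqref{rhs} give the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $p\in\V_{2/3}$ with $t=d_\Om(p)$ small, and let $q$ be a nearest boundary point. Write $u=\rho P+z$ by Proposition \ref{P:exp} at $q$. As $B(p,t)\subset\V_{2t}(q)$, Proposition \ref{P:int} gives, in all three cases,
\begin{equation}\label{whit}
\|z(p\,\delta_t(\cdot))\|_{\Ga{n+1}(B_{1/2})}\le Ct^{n+1+\alpha}.
\end{equation}
In cases (A) and (B) we have $n+1=k$, and $\rho P$ is bounded in $\Ga k$. Hence $\|u\|_{\Ga k(B(p,t/2))}\le C$. Lemma \ref{L:geo}(b) near the boundary, Proposition \ref{P:int} away from it, and a covering prove (i) and (ii).

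To prove (iii), translate the boundary point to $e$; after a dilation, the preceding results apply there. Let $\psi=cN^{2r!}$, with $c>0$ so small that $|\nh\psi|\le1/4$ in $B_1$. Put
\[
\Phi_0=e^{\kappa(\ell-\psi)}-1,\qquad\Phi_s=e^{\kappa(\rho_s-\psi)}-1,
\]
and fix $\kappa\ge1$ so large that $L_0\Phi_0>0$ on $\overline{B_1}$. On $\pa D_s$, the function $\Phi_s$ is positive only inside a compact subset of $\Om_s$. Hence $\Phi_s\le Mu\circ\delta_s$ on $\pa D_s$ for some $M=M(s,u)>0$.

In case (B), \eqref{rhos} gives $L_s\Phi_s>0$ for small $s$, and we set $h=0$. In case (A), $L_s\Phi_s=L_0\Phi_0+\dv F$ with $\|F\|_{\Ga0(D_s)}\le Cs^\alpha$. We then let $h\in\Ls_0(D_s)$ solve $L_sh=\dv F$. By Proposition \ref{P:DG}(a) and part (i), $h(e)=0$ and $|\nh h(e)|\le Cs^\alpha$.

In both cases the maximum principle gives $Mu\circ\delta_s\ge\Phi_s-h$ in $D_s$. Differentiating along $\exp(t\omega)$ at $t=0^+$, we find $MsX_\omega u(e)\ge\kappa|\nu|-Cs^\alpha$. This is positive for small $s$.
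\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BH}]
By Theorem \ref{T:main}, a multiple of $v$ is a $\Ga k$ defining function near $p_0$. After a dilation we are in case (C), with $\rho=v$. With $p,t,P,z$ as in \eqref{whit}, we have $u/v=P+z/v$.

The function $\tilde v=t^{-1}v(p\,\delta_t(\cdot))$ is harmonic and bounded in $B_1$. By Lemma \ref{L:geo}(a) it is bounded below in $B_{1/2}$. So $\tilde v$ and $1/\tilde v$ are bounded in $\Ga{k+1}(B_{1/2})$. By \eqref{whit}, the function $y=(z/v)(p\,\delta_t(\cdot))$ satisfies
\[
\|y\|_{\Ga{k+1}(B_{1/2})}+\|\tilde v\nh y\|_{\Ga k(B_{1/2})}\le Ct^{k+\alpha}.
\]
Now $\tilde v\nh y=(v\nh(z/v))(p\,\delta_t(\cdot))$. Hence $z/v$ and $v\nh(z/v)$ are bounded in $\Ga k(B(p,t/2))$, uniformly in $p$. So are $P$ and $v\nh P$, and Lemma \ref{L:geo}(b) completes the proof.
\end{proof}

\section{Proof of Theorems \ref{T:bar} and \ref{T:char}}\label{S:char}

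In this section $L$ is in divergence form. The idea is to attach a scale $\sigma(q)$ to each boundary point. Below this scale the boundary is regular, and above it solutions decay at the rate $1+\alpha$.

\begin{lemma}\label{L:two}
Let $u$ be a normalized weak solution in $\V_1$. Suppose that for every $q\in\Sb_{3/4}$ there is $\sigma(q)\in[0,1/8]$ such that:
\begin{itemize}
\item[(H1)] if $\sigma(q)>0$, then $\Sb_{\sigma(q)}(q)$, rescaled to unit size, is $\Ga1$-regular with a defining function of norm at most $K$;
\item[(H2)] $|u|\le Kt^{1+\alpha}$ in $\V_t(q)$ for $\sigma(q)\le t\le1/4$.
\end{itemize}
Then $u=0$ on $\Sb_{1/2}$, and $\|u\|_{\Ga1(\V_{1/2})}\le C(\G,\alpha,\A,K)$.
\end{lemma}

\begin{proof}
Let $p\in\V_{1/2}$. If $d_\Om(p)\ge1/16$, put $t(p)=1/16$. Otherwise let $q$ be a nearest boundary point, and put $t(p)=\max\{d_\Om(p),\sigma(q)\}$. We claim that
\begin{equation}\label{two}
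|u(p)|+|\nh u(p)|\le Ct(p)^\alpha,\qquad\|u\|_{\Ga1(\Om\cap B(p,t(p)/8))}\le C .
\end{equation}
In the first case this is Proposition \ref{P:int}. In the second, replace $f$ by $f-f(q)$ and use (H2). If $d_\Om(p)\le\sigma(q)/4$, apply the rescaled Theorem \ref{T:main}(i) in $\V_{\sigma(q)}(q)$. If $d_\Om(p)>\sigma(q)/4$, apply the rescaled Proposition \ref{P:int} in $B(p,d_\Om(p))$. This proves \eqref{two}.

To bound the H\"older quotients of $u$ and $\nh u$ at $p,p'$, use the second inequality in \eqref{two} if $8d(p,p')<\max\{t(p),t(p')\}$, and the first one otherwise. Finally, $u(q)=0$ follows from Theorem \ref{T:main} if $\sigma(q)>0$, and from (H2) if $\sigma(q)=0$.
\end{proof}

Since $\A$ is only H\"older continuous, we need cut-off functions adapted to $L$.

\begin{lemma}\label{L:cut}
For all $q$ and all small $t$ there is $\psi\in\Ga1(B(q,t))$ with $0\le\psi\le1$, $\psi=0$ in $B(q,t/2)$, $\psi=1$ outside $B(q,3t/4)$, and $|L\psi|\le Ct^{-2}$.
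\end{lemma}

\begin{proof}
Rescale $B(q,t)$ to $B_1$, so that $\|\A-\A(e)\|_{\Ga0(B_2)}\le Ct^\alpha$. Let $\psi_0$ be a smooth function with the first three properties. Let $\eta\in\Ls_0(B_2)$ solve $L\eta=\dv((\A(e)-\A)\nh\psi_0)$. By Propositions \ref{P:DG}(a) and \ref{P:int}, $\|\eta\|_{\Ga1(B_1)}<1/3$ for small $t$. Moreover, $L(\psi_0+\eta)=\dv(\A(e)\nh\psi_0)$ is bounded. Take $\psi=\chi(\psi_0+\eta)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $(-\infty,1/3]$ and $\chi=1$ on $[2/3,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bar}]
\textbf{Necessity.} Let $f_q(p)=-\alpha^{-1}d(p,q)^{\alpha-1}x(q^{-1}p)$. These fields are bounded in $\Ga0$ on bounded sets. Since $|\nh d|\le1$ a.e. and $|x(q^{-1}p)|\le d(p,q)$,
\[
\dv f_q\le-\alpha^{-1}(m-1+\alpha)\,d(\cdot,q)^{\alpha-1}\le-d(\cdot,q)^{\alpha-1}.
\]
Let $w_q\in\Ls_0(\V_{4s})$ solve $Lw_q=\dv f_q$. It is nonnegative and uniformly bounded, and $(S_\alpha)$ gives \eqref{bar} for small $s$.

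\smallskip
\noindent\textbf{Sufficiency.} After a dilation we may assume that \eqref{bar} holds with $s=1$, and that $u$ is a normalized solution in $\V_1$. Fix $q\in\Sb_{3/4}$. We first prove that
\begin{equation}\label{point}
|u|\le C\big(w_q+d(\cdot,q)^{1+\alpha}\big)\quad\text{in }\V_1 .
\end{equation}
Let $t_j=2^{-j}t_0$, with $t_0\le1/4$ small enough for Lemma \ref{L:cut}. Let $\zeta_j\in\Ls_0(\V_{t_j}(q))$ solve $L\zeta_j=\dv(f-f(q))+g$. By Proposition \ref{P:DG}(a), $|\zeta_j|\le Ct_j^{1+\alpha}$. Put $h_0=u-\zeta_0$ and $h_j=\zeta_{j-1}-\zeta_j$ for $j\ge1$. Then $Lh_j=0$ and $|h_j|\le Mt_j^{1+\alpha}$ in $\V_{t_j}(q)$, with $M$ independent of $j$ and $q$. Also, $h_j$ vanishes weakly on $\Sb_{t_j}(q)$.

Let $\psi_j$ be the cut-off of Lemma \ref{L:cut} for $B(q,t_j)$, and set
\[
z_j=\big(|h_j|-Mt_j^{1+\alpha}\psi_j\big)_+\in\Ls_0(\V_{t_j}(q)).
\]
Its zero extension satisfies $Lz_j\ge-Ct_j^{\alpha-1}\chi_{B(q,t_j)}$. Because $\alpha<1$,
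\[
\sum_jt_j^{\alpha-1}\chi_{B(q,t_j)}\le Cd(\cdot,q)^{\alpha-1}.
\]
The maximum principle therefore gives $\sum_{j\le J}z_j\le Cw_q$, with $C$ independent of $J$. In $\V_{t_{J+1}}(q)$ we have $z_j=|h_j|$ for $j\le J$, and $u=\zeta_J+\sum_{j\le J}h_j$. Hence $|u|\le Ct_J^{1+\alpha}+Cw_q$ there. This proves \eqref{point} in $\V_{t_1}(q)$, and elsewhere it is trivial.

Now let $a=|\nh w_q(q)|$ and $\sigma(q)=ca^{1/\alpha}$, with $c$ small. Integrating along geodesics from $q$, we see that $w_q\le Ct(a+t^\alpha)$ in $\V_t(q)$. With \eqref{point}, this gives (H2).

By the strong maximum principle, $w_q>0$ in $\V_1$. If $a>0$ and $\sigma=\sigma(q)$, then $a/2\le|\nh w_q|\le2a$ in $\V_{2\sigma}(q)$. So $2w_q(q\,\delta_\sigma(\cdot))/(a\sigma)$ is a defining function of bounded norm, and (H1) holds. Lemma \ref{L:two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
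Let $p_0=e$, and for $q\in\pa\Om$ put $a(q)=|\nh\rho(q)|$. By the stratified Taylor formula \cite[Theorem 1.42]{FS},
\begin{equation}\label{tay}
\rho(q\,\delta_tp)=t\langle\nh\rho(q),x(p)\rangle+t^2P(p)+o(t^2)
\end{equation}
as $q\to e$ in $\pa\Om$ and $t\to0$, locally uniformly in $p$.

\smallskip
\noindent\textbf{Step 1: exterior density.} Consider the compact family of polynomials $\langle\xi,x\rangle+bP$, with $b\ge0$ and $|\xi|+b=1$. Each member takes a negative value in $B_{1/2}$. This is clear if $b=0$. If $b>0$ it follows from \eqref{neg}, since $P\circ\iota=P$ and $x\circ\iota=-x$. By compactness, each member is less than $-c$ on some ball of radius $c$ in $B_1$.

Dividing \eqref{tay} by $ta(q)+t^2$, we see that $\Om$ satisfies the exterior density condition near $e$, at all small scales. The same argument applies to $P$ itself at its zeros, where \eqref{tay} holds with no error. It shows that $\{P<0\}$ is dense in $\{P\le0\}$.

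\smallskip
\noindent\textbf{Step 2: sufficiency.} Let $1+\alpha<\tau(e)$. We claim that there is $\Lambda\geq1$ with the following property. Let $q\in\Sb_{1/\Lambda}$ and $R\le1/\Lambda$, and let $u$ be a weak solution in $\V_R(q)$ with $|u|\le R^{1+\alpha}$, $[f]_\alpha\le1$ and $|g|\le1$. Then
\begin{equation}\label{dec}
|u|\le\Lambda t^{1+\alpha}\ \text{ in }\V_t(q),\qquad\Lambda a(q)\le t\le R .
\end{equation}
If not, then for $\Lambda=i\in\mathbb N$ there are $q_i,R_i,u_i$ violating \eqref{dec} at some radius $t_i'>0$. Let
\[
\Theta_i=\sup_{t_i'\le t\le R_i}t^{-1-\alpha}\sup_{\V_t(q_i)}|u_i|>i,
\]
and choose $t_i\in[t_i',R_i]$ at which at least half of this supremum is attained. Then $t_i\to0$, $R_i/t_i\to\infty$ and $a(q_i)/t_i\to0$. The functions $v_i=u_i(q_i\delta_{t_i}(\cdot))/(\Theta_it_i^{1+\alpha})$ satisfy
\[
\sup_{B_1}|v_i|\ge\tfrac12,\qquad|v_i|\le T^{1+\alpha}\ \text{ in }B_T,\quad1\le T\le R_i/t_i .
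\]
After we subtract $f_i(q_i)$ from $f_i$, the data in their equations tend to zero locally. By \eqref{tay}, $t_i^{-2}\rho(q_i\delta_{t_i}(\cdot))\to P$. By Step 1 and Propositions \ref{P:DG}(c) and \ref{P:int}, a subsequence of $v_i$ converges locally uniformly in $\G$ to a function $v$ with $L_0v=0$ in $\Co$. The limit vanishes on $\{P<0\}$, and hence outside $\Co$.

The function $z=(|v|-1/4)_+$ is admissible. It vanishes near $e$, and $z\le C|p|^{1+\alpha}$. Fix $\gamma\in(1+\alpha,\tau(e))$, and put
\[
U=\sup_{t>0}\,t^{-\gamma}z\circ\delta_t .
\]
On compact subsets of $\G\setminus\{e\}$, the terms with small $t$ vanish and those with large $t$ are uniformly small. Thus $U$ is there a uniform limit of maxima of finitely many continuous subsolutions. It is homogeneous of degree $\gamma$, and so it is also continuous at $e$. Hence $U$ is admissible, which contradicts $\gamma<\tau(e)$. This proves the claim.

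Now let $u$ be a normalized solution in $\V_s$, with $s$ small, and let $\sigma(q)=ca(q)$, with $c$ small. Since $\nh\rho$ is Lipschitz, $\sigma(q)\le s/8$ for $q\in\Sb_s$, and (H1) holds with a multiple of $\rho(q\,\delta_{\sigma(q)}(\cdot))$ as defining function. Apply the claim to $R^{1+\alpha}u$, with $R=s/4$. This gives (H2) for $t\ge\Lambda a(q)$ and therefore, with a larger constant, for $t\ge\sigma(q)$. After a dilation, Lemma \ref{L:two} yields $(S_\alpha)$.

\smallskip
\noindent\textbf{Step 3: necessity.} Suppose that $(S_\alpha)$ holds and $\tau(e)\le1+\alpha$. In particular $\Co\ne\varnothing$. Let $w=w_e$ be the barrier of Theorem \ref{T:bar}, extended by zero, and let $\xi=\nh w(e)$.

The functions $t^{-1}w\circ\delta_t$ are uniformly Lipschitz. Along a sequence $t\to0$ they converge to some $w_0\ge0$ with $w_0(e)=0$ and $\nh w_0=\xi$ in $\Co$. Each component of $\Co$ is dilation invariant, and so has $e$ in its closure. Hence $w_0=\langle\xi,x\rangle$ in $\Co$. Since $\iota\Co=\Co$ and $w_0\ge0$, we must have $\xi=0$.

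It follows that $|\nh w|\le C|p|^\alpha$ and $w\le C|p|^{1+\alpha}$. Along a sequence $t\to0$, the functions $t^{-1-\alpha}w\circ\delta_t$ then converge to a locally Lipschitz function $v$ with
\begin{equation}\label{super}
0\le v\le C|p|^{1+\alpha}\ \text{ in }\G,\qquad L_0v\le-|p|^{\alpha-1}\ \text{ in }\Co .
\end{equation}

Let $\gamma>1+\alpha$. Powers greater than one of admissible functions are admissible. So there is an admissible $U$ of degree exactly $\gamma$, with $\sup_{B_1}U=1$. Fix a smooth $\psi\geq0$ with $\psi=0$ in $B_{1/2}$ and $\psi=1$ outside $B_{3/4}$. Let $z=(U-\psi)_+$ in $B_1$, and $z=0$ elsewhere. Then $L_0z\ge-C\chi_{B_1}$, with $C$ independent of $\gamma$ and $U$.

The functions $z_j=2^{j(1+\alpha)}z\circ\delta_{2^{-j}}$ are continuous, have compact support, and vanish outside $\Co$. For every $J$,
\[
L_0\sum_{j=1}^Jz_j\ge-C\sum_{j\ge1}2^{j(\alpha-1)}\chi_{B_{2^j}}\ge-C|p|^{\alpha-1}.
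\]
By \eqref{super} and the maximum principle, $\sum_jz_j\le Cv$. In $B_1$ we have $z_j=2^{-j(\gamma-1-\alpha)}U$. Taking the supremum over $B_1$, we obtain
\[
\sum_{j\ge1}2^{-j(\gamma-1-\alpha)}\le C,
\]
with $C$ independent of $\gamma$. Letting $\gamma\downarrow1+\alpha$ gives a contradiction.
\end{proof}

To estimate $\tau$ from below we use a maximum principle in sets of small measure, an idea from \cite{BNV}.

\begin{lemma}\label{L:tau}
Let $H\in C^\infty(\Co)$ be positive and homogeneous of degree $\kappa>0$, with $L_0H\le0$. Then $\tau(p_0)\ge\kappa$.
\end{lemma}

\begin{proof}
Suppose that $U$ is admissible and has degree $\gamma<\kappa$. The function $V=H^{\gamma/\kappa}$ satisfies $L_0V\le-cH^{\gamma/\kappa-2}|\nh H|^2$. For small $\ve>0$, let $t$ be the maximum of $U/V$ on $\{P\ge\ve|p|^2\}\setminus\{e\}$. Let $Z=(U-tV)_+$ in $\Co$, and $Z=0$ elsewhere. This is a continuous subsolution, homogeneous of degree $\gamma$, which vanishes outside $E_\ve=\{0<P<\ve|p|^2\}$. By Proposition \ref{P:DG}(b),
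\[
\sup_{B_1}Z\le C2^\gamma|E_\ve\cap B_2|\sup_{B_1}Z .
\]
Hence $Z=0$ if $\ve$ is small. Thus $t>0$ and $U\le tV$ in $\Co$, with equality at some point. By the strong maximum principle $U=tV$ near that point. There $L_0V\ge0$, so $\nh H=0$ and $H$ is locally constant. This contradicts $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:fich}]
The left side of \eqref{fich} is the constant $L_0P$. If it is nonpositive, Lemma \ref{L:tau} with $H=P$ gives $\tau(p_0)\ge2$. If it is positive, then $P$ has no maximum at $e$, so $\Co\ne\varnothing$. For small $\eta>0$ we have
\[
L_0(PN^{-\eta})\ge(L_0P-C\eta)N^{-\eta}>0\quad\text{in }\Co .
\]
Hence $P_+N^{-\eta}$ is admissible, and $\tau(p_0)\le2-\eta$. With Theorem \ref{T:char}, this proves (i).

In step two, the curves $t\mapsto p_0\exp(t\xi)$, $\xi\in\g_1$, are straight lines. At a characteristic point they are tangent to $\pa\Om$, so by convexity they do not meet $\Om$. Therefore $X_\xi^2\rho(p_0)\le0$ for all $\xi$, which implies \eqref{fich} because $\A(p_0)$ is symmetric and positive. Thus $(S_\alpha)$ holds at characteristic points by Theorem \ref{T:char}, and at the other points by Theorem \ref{T:main}. A covering and Proposition \ref{P:DG}(a) give (ii).
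\end{proof}

\begin{example}\label{E}
Consider the filiform group of step four on $\R^5$, with
\[
X_1=\pa_1,\qquad X_2=\pa_2+x_1\pa_3+x_1^2\pa_4+x_1^3\pa_5 .
\]
Write $x=x_1$ and $y=x_5$, and let $\rho=x+h$, where $h=y(x^8+y^2)^{-1/3}$. The function $R=(x^8+y^2)^{1/8}$ is Lipschitz for $d$, and by homogeneity $|X^Ih|\le CR^{4/3-|I|}$. So $\rho\in\Gamma^{1,1/3}$ locally, and $\nh\rho(e)=(1,0)$. By Theorem \ref{T:main}, $(S_{1/3})$ holds at $e$ for $\Om=\{\rho>0\}$.

On the other hand, $\rho$ is strictly increasing in $y$, and near $e$ one finds $\Om=\{y>-x^3w(x)\}$, where $w$ is the analytic solution of $w^3-w^2=x^2$ with $w(0)=1$. Thus $\pa\Om$ is real-analytic, and $e$ is a characteristic point at which \eqref{neg} fails. The tangent cone there is $\{x>0\}$, whose exponent is $1$. Hence Theorem \ref{T:char} does not extend to all smooth domains by replacing $\Co$ with the tangent cone.
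\end{example}

\section{Proof of Theorem \ref{T:FB}}\label{S:FB}

After a translation and a dilation, we may assume that $p_0=e$, that $u$ is bounded, and that $\Sb_1$ is $\Ga1$-regular.

\smallskip
\noindent\textbf{Step 1: right-invariant derivatives vanish on the free boundary.} Let $Y$ be the right-invariant field generated by $\eta\in\g$, and let $z=\nabla_tu$. Since $u\ge0$, the equation gives $\Delta_Hz\ge0$ in $\{z>0\}$ and $\Delta_Hz\le0$ in $\{z<0\}$. So $|z|$ is a subsolution. By H\"ormander's estimate \cite{H}, $\Ls_{loc}$ embeds in the Euclidean Sobolev space $H^\ve_{loc}$ for some $\ve>0$. Together with Caccioppoli's inequality, this gives for $R'<R''<R<1$
\[
\|\nabla_tz\|_{L^2(B_{R'})}\le C|t|^\ve\|z\|_{\Ls(B_{R''})}\le C|t|^\ve\|z\|_{L^2(B_R)} .
\]
By Lemma \ref{L:dq} and Proposition \ref{P:DG}(b), the subsolutions $|\nabla_tu|/|t|$ are locally bounded, uniformly in $t$.

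Let $q\in\Sb_1$. By Lemma \ref{L:geo}(d), for small $s$ the set $B(q,s)\setminus\overline\Om$ contains a closed ball of radius $cs$. On that ball $\nabla_tu$ vanishes when $t$ is small. Apply the second part of Proposition \ref{P:DG}(b) at $j$ consecutive dyadic scales, and then let $t\to0$. We obtain $|Yu|\le C\vartheta^j$ in $\V_{2^{-j}}(q)$ for large $j$. Hence $Yu$ vanishes continuously on $\Sb_1$.

Since $Y$ commutes with $\Delta_H$, the function $Yu$ is harmonic in $\Om$. By Theorem \ref{T:main} it is $\Ga1$ up to $\Sb_1$.

\smallskip
\noindent\textbf{Step 2: a harmonic defining function.} Let $\{Y_l\}$ be a basis of right-invariant fields, and write $X_i=\sum_lc_{il}Y_l$ with polynomials $c_{il}$. In $\Om$ we have $1=\sum_{i,l}X_i(c_{il}Y_lu)$. Since all $Y_lu$ vanish at $q\in\Sb_1$, some $v=\pm Y_lu$ has $\nh v(q)\ne0$. By Proposition \ref{P:exp}, $\nh v(q)$ is a multiple of $\nh\rho(q)$, and we choose the sign which makes this multiple positive. Then $X_\omega v>0$ near $q$. Flowing backwards to the boundary, as in Lemma \ref{L:geo}, we see that $v>0$ in $\Om$ near $q$.

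\smallskip
\noindent\textbf{Step 3: bootstrap.} Suppose that $\pa\Om$ is $\Ga k$-regular near $q$. By Theorem \ref{T:main}, $v\in\Ga k$ near $q$. Define $h_i$ and $h_{ij}$ by
\[
X_iu=h_iv,\qquad[X_i,X_j]u=h_{ij}v .
\]
They are combinations of the quotients $Y_lu/v$ with polynomial coefficients. By Theorem \ref{T:BH}, the functions $h_i$, $h_{ij}$ and $vX_jh_i$ belong to $\Ga k$ near $q$. With $h=(h_1,\dots,h_m)$, differentiation of $X_ju=h_jv$ gives
\[
\langle h,\nh v\rangle=1-v\dv h,\qquad h_jX_iv-h_iX_jv=v\,(h_{ij}-X_ih_j+X_jh_i).
\]
Both right sides are in $\Ga k$. The first one equals $1$ at $q$, because $\nh h$ is bounded, and so $h(q)\ne0$. The identity
\[
|h|^2X_iv=h_i\langle h,\nh v\rangle+\sum_jh_j(h_jX_iv-h_iX_jv)
\]
now shows that $\nh v\in\Ga k$. Hence a multiple of $v$ is a $\Ga{k+1}$ defining function near $q$. By induction, $\pa\Om$ is $\Ga k$-regular near every point of $\Sb_1$, for every $k$.

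\smallskip
\noindent\textbf{Step 4: Euclidean smoothness.} Let $v$ be the function of Step 2 for $q=e$. By Step 3, Theorem \ref{T:main} and a covering, every $X^Iv$ is bounded in $\V_{1/2}$. Since the $X_i$ generate $\g$, all Euclidean derivatives of $v$ are bounded there.

Use the coordinates $p=w\exp(\sigma\omega)$, $w\in\{\ell=0\}$, in which $X_\omega=\pa_\sigma$. By \eqref{flow} and Lemma \ref{L:geo}(d), in a small coordinate box $\Om$ has the form $\{\sigma>\varphi(w)\}$, with $\varphi$ staying away from the top and the bottom of the box. Moreover $\pa_\sigma v\ge c>0$ in this set. For small $\ve>0$, the level set $\{v=\ve\}$ is the graph of a smooth function $\varphi_\ve$, with $|\varphi_\ve-\varphi|\le\ve/c$. By implicit differentiation, each derivative of $\varphi_\ve$ is bounded independently of $\ve$. Therefore $\varphi\in C^\infty$. \qed

\end{document}
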